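\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[margin=1in]{geometry}
\newcommand{\indL}{\underline{\mathrm{ind}}}
\newcommand{\indH}{\overline{\mathrm{ind}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\rL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{Var}\,}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hol}{\mathfrak{h}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
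\numberwithin{equation}{section}
\title{\bf Optimal regularity of nonlinear SPDEs,\\ and its failure for waves in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khoshnevisan and Sanz-Sol\'e characterized the H\"older continuity of linear stochastic heat and wave equations driven by the generator $\rL$ of a L\'evy process. We determine which parts of their characterization remain true for
\[
\partial_tu=\rL u+g(u)+\sigma(u)\dot F\qquad\text{and}\qquad\partial_t^2u=\rL u+g(u)+\dot F,
\]
with arbitrary Lipschitz coefficients. For the heat equation, their conditions are always sufficient, and are necessary wherever $\sigma(u)\ne0$. For the wave equation, they are necessary, and they give the exact H\"older exponent in time. However, they do not imply joint continuity. For $\rL=\Delta$, $g(z)=(z-1)_+$, zero initial data and a spatially smooth noise, the high moments of the solution are unbounded in dimensions $d\ge7$, and the solution is almost surely not locally bounded when $d\ge387$.
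\end{abstract}

\noindent{\it Key words and phrases.} Stochastic partial differential equation, L\'evy process, H\"older exponent, multiplicative noise, focusing.

\smallskip
\noindent{\it 2020 Mathematics Subject Classification.} Primary: 60H15, 60G17; Secondary: 60G51, 35L71.

\section{Introduction}

This paper is about the sample functions of two stochastic partial differential equations (SPDEs). The first is parabolic,
\begin{equation}\label{SHE}
\left[\begin{aligned}
&\partial_tu=\rL u+g(u)+\sigma(u)\dot F\quad\text{on }(0,\infty)\times\R^d,\\
&u(0)=u_0,
\end{aligned}\right.
\end{equation}
and the second is hyperbolic,
\begin{equation}\label{SWE}
\left[\begin{aligned}
&\partial_t^2u=\rL u+g(u)+\dot F\quad\text{on }(0,\infty)\times\R^d,\\
&u(0)=\partial_tu(0)=0.
\end{aligned}\right.
\end{equation}
Here $g,\sigma:\R\to\R$ are Lipschitz, and $\rL$ generates a L\'evy process $X$ with characteristic exponent $\psi$. In \eqref{SWE} we take $X$ to be symmetric, so that $\psi\ge0$. The measurable random field $u_0$ is independent of $\dot F$, and there is $\eta\in(0,1]$ such that
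\[
\sup_x\|u_0(x)\|_k<\infty\quad\text{and}\quad\|u_0(x)-u_0(y)\|_k\le C_k|x-y|^\eta\qquad\text{for all }k\ge2,
\]
where $\|\cdot\|_k$ is the norm of $L^k(\Omega)$. The noise is centered and Gaussian, with covariance $\delta_0(t-s)\Gamma(x-y)$, where $\Gamma\neq0$ is a nonnegative and nonnegative-definite tempered measure. We normalize its spectral measure by $\Gamma(x)=\int\e^{i\xi\cdot x}\mu(\d\xi)$, and always assume Dalang's condition \cite{Dalang}:
\begin{equation}\label{Dalang}
\Upsilon(\d\xi):=\frac{\mu(\d\xi)}{1+\Re\psi(\xi)}\quad\text{is a finite measure.}
\end{equation}

Khoshnevisan and Sanz-Sol\'e \cite{KS} introduced the indices
\[
\indH=\sup\Big\{a\in(0,1):\int|\psi|^a\,\d\Upsilon<\infty\Big\},\qquad
\indL=\sup\Big\{b\in(0,1):\int|\xi|^{2b}\,\Upsilon(\d\xi)<\infty\Big\},
\]
with $\sup\varnothing=0$. Since $|\psi(\xi)|\le C(1+|\xi|^2)$, one has $\indL\le\indH$. For $\sigma\equiv1$ and constant $g$, their Theorems 1.1 and 1.2 say that the solutions are H\"older continuous in time iff $\indH>0$, and in space-time iff $\indL>0$. For non-constant $g$ they obtain only sufficiency, and only for the heat equation. They leave the nonlinear wave equation open, and point out that bounds on its moments of order greater than two are unknown even for the Laplacian \cite[Section 6]{KS}.

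Our aim is to decide each of these assertions for nonlinear equations. Write
\[
\hol(f,a)=\sup\{\alpha\in(0,1):\ |f(b)-f(a)|=O(|b-a|^\alpha)\text{ as }b\to a\}
\]
for the pointwise H\"older exponent of a function $f$ at $a$.

\begin{theorem}\label{th:heat}
Let $u$ solve \eqref{SHE}.
\begin{compactenum}[\rm(a)]
\item If $\indH>0$, then $u(\cdot,x)$ has a locally H\"older continuous version for each $x$. If $\indL>0$, then $u$ has a version that is locally H\"older continuous on $\R_+\times\R^d$.
\item Fix $t>0$, $x\in\R^d$ and any version of $u$. Almost surely on $\{\sigma(u(t,x))\ne0\}$,
\[
\hol(u(\cdot,x),t)\le\tfrac12\indH\qquad\text{and}\qquad\hol(u(t,\cdot),x)\le\indL .
\]
\item Let $\eta=1$. If $\sigma$ is constant, then {\rm(a)} holds with every order below $\frac12\indH$ in time and every order below $\indL$ in space. For general $\sigma$, this remains true in time if $|\psi|\le C(1+\Re\psi)$, and in space if $\Re\psi(\xi)=|\xi|^{q+o(1)}$ as $|\xi|\to\infty$ for some $q>0$.
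\end{compactenum}
\end{theorem}

In particular, when $\sigma$ has no zeros, all four parts of \cite[Theorem 1.1]{KS} hold for every $g$ and every L\'evy process. For the wave equation, three of the four parts of \cite[Theorem 1.2]{KS} extend, in every dimension.

\begin{theorem}\label{th:wave}
Let $u$ solve \eqref{SWE}.
\begin{compactenum}[\rm(a)]
\item If $\indH>0$, then for each $x$ the process $u(\cdot,x)$ has a version that is locally H\"older continuous of every order below $\indH$.
\item Fix $t>0$, $x\in\R^d$ and any version of $u$. Almost surely, $\hol(u(\cdot,x),t)\le\indH$ and $\hol(u(t,\cdot),x)\le\indL$.
\end{compactenum}
\end{theorem}

The fourth part would say that $\indL>0$ implies joint H\"older continuity. This is false, even when $\indL=\indH=1$.

\begin{theorem}\label{th:false}
Let $\rL=\Delta$, and let $\Gamma$ be any Schwartz function satisfying the assumptions above, for instance $\Gamma(x)=\e^{-|x|^2}$. Let $n\ge1$ be an integer, and let $g\ge0$ be a Lipschitz function with $g(z)=(z-1)_+^n$ for $z\le2$. Let $u$ solve \eqref{SWE}.
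\begin{compactenum}[\rm(a)]
\item If $d\ge2n+5$, then for every $t_0>0$ there is $k<\infty$ such that $\sup_{t\le t_0}\E(|u(t,0)|^k)=\infty$.
\item If $d\ge\binom{4n+10}3+8n+15$, then every measurable version of $u$ is almost surely essentially unbounded on some compact subset of $\R_+\times\R^d$. In particular, $u$ has no continuous version.
\end{compactenum}
\end{theorem}

The three theorems are proved in Sections \ref{s:heat}, \ref{s:wave} and \ref{s:false}, respectively.

\begin{remark}
\begin{compactenum}
\item For $g(z)=(z-1)_+$, the conditions in Theorem \ref{th:false} read $d\ge7$ and $d\ge387$. The function $g$ may be bounded and $n$ is arbitrary, so no finite amount of smoothness of $g$ ensures continuity in all dimensions.
\item Theorem \ref{th:wave} raises the time exponent $\frac12\wedge\indH$ of \cite[Theorem 5.2]{KS} to its exact value. We do not use the hypotheses of \cite{KS} that $\psi$ vanishes only at $0$ and, for waves, tends to infinity.
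\item Two questions remain. We do not know whether the bounds in Theorem \ref{th:heat}(b) are attained for non-constant $\sigma$ outside the cases in (c). We also do not identify the smallest dimensions in Theorem \ref{th:false}.
\end{compactenum}
\end{remark}

For $\rL=\Delta$, the sufficiency in Theorem \ref{th:heat}, with these exponents, is due to Sanz-Sol\'e and Sarr\`a \cite{SS}. Apart from \cite{KS}, the closest result is that of Surendranath \cite{Sur}. It gives sufficiency for multiplicative noise when $\Re\psi$ grows at least like a power and $X$ has a moment of positive order, and leaves the optimal exponents for future work. Conus and Dalang \cite{CD} constructed a square-integrable solution of the nonlinear stochastic wave equation in every dimension. They proved moment bounds of all orders and H\"older continuity for affine multiplicative noise. Theorem \ref{th:false} shows that neither conclusion extends to Lipschitz coefficients. This contrasts with dimension three \cite{DS}, where the fundamental solution is a measure.

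As for notation, $X$ is defined on its own probability space, with expectation $\bE$ and variance $\mathbf{Var}$. Thus $\bE\e^{i\xi\cdot X_t}=\e^{-t\psi(\xi)}$ and $P_tf(x)=\bE f(x+X_t)$. The symbols $\P$, $\E$ and $\|\cdot\|_k$ refer to $(u_0,F)$. We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ when it holds in both directions.

We close with a word on methods. Since $X$ need not have transition densities, Theorem \ref{th:heat}(a) uses a variance inequality for sums of independent variables in place of heat kernel estimates. Part (b) uses a Cameron--Martin shift. Theorem \ref{th:false} comes from focusing: where a level set of the linear solution touches a backward light cone to high order, the nonlinearity emits a wave that concentrates at the tip of the cone. Tao \cite{Tao} used focusing to construct deterministic wave systems with bounded smooth nonlinearity that blow up in dimensions $d\ge11$. The idea that rare caustics govern the high moments of random waves goes back to Berry \cite{Berry}. Here the noise itself must create the contact, although it is rough in time. For this we use exceptional times of integrated Brownian motion, of the kind studied by Sinai \cite{Sinai}.

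\section{L\'evy processes}

\subsection{The fractal indices}

For $0<a<\indH$ and $0<b<\indL$, the definitions give
\begin{equation}\label{upper}
\int(1\wedge\ep|\psi|)\,\d\Upsilon\lesssim\ep^a,\qquad\int|\e^{i\xi\cdot h}-1|^2\,\Upsilon(\d\xi)\lesssim|h|^{2b}.
\end{equation}
For the converse we use the symmetric sets
\[
A(\ep,h)=\{\xi:\ \Re\e^{i\xi\cdot h-\ep\psi(\xi)}\le1/2\},
\]
and integrate over scales as in \cite{KS}.

\begin{lemma}\label{lem:ind}
If $\indH<a<1$, then $\limsup_{\ep\downarrow0}\ep^{-a}\Upsilon(A(\ep,0))=\infty$. If in addition $X$ is symmetric, then for every $R>0$,
\[
\limsup_{\ep\downarrow0}\ \ep^{-2a}\int_{\psi\ge R}\sin^2(\ep\sqrt\psi/2)\,\d\Upsilon=\infty .
\]
If $\indL<b<1$, then $\limsup_{h\to0}|h|^{-2b}\Upsilon(A(0,h))=\infty$.
\end{lemma}

\begin{proof}
If $2\le\ep|\psi(\xi)|\le3$, then either $\ep\Re\psi(\xi)\ge\sqrt2$ or $\ep|\mathrm{Im}\,\psi(\xi)|\in[\sqrt2,3]$. In both cases $\xi\in A(\ep,0)$. Hence, for $a'\in(\indH,a)$,
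\[
\int_0^\infty\Upsilon(A(\ep,0))\frac{\d\ep}{\ep^{1+a'}}\gtrsim\int|\psi|^{a'}\d\Upsilon=\infty .
\]
Since $\Upsilon$ is finite, this rules out $\Upsilon(A(\ep,0))=O(\ep^a)$. The other claims follow in the same way from the scaling identities
\[
\int_0^\infty\sin^2(\ep\sqrt\psi/2)\frac{\d\ep}{\ep^{1+2a'}}=c\,\psi^{a'},\qquad
\int_{\cos(\xi\cdot h)\le1/2}\frac{\d h}{|h|^{d+2b'}}=c'|\xi|^{2b'},
\]
where $b'\in(\indL,b)$ and $c,c'>0$.
\end{proof}

\subsection{Two inequalities}

The first inequality is a form of the maximal correlation bound for partial sums \cite{DKS}.

\begin{lemma}\label{lem:var}
If $f$ takes values in a Hilbert space and $r,\delta>0$, then
\[
\bV P_\delta f(x+X_r)\le(1\wedge r/\delta)\,P_{r+\delta}\|f\|^2(x).
\]
\end{lemma}

\begin{proof}
The interval $[0,r+\delta]$ contains at least $1\vee\delta/r$ non-overlapping intervals of length $r$. Condition $f(x+X_{r+\delta})$ on the increment of $X$ over one of them, and center. The resulting projections are orthogonal, and each has the variance on the left-hand side. Apply Bessel's inequality.
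\end{proof}

Define $\kappa(s)=\int\e^{-s\Re\psi}\d\mu$. This function is positive and nonincreasing. For $c\in[0,1)$, Tonelli's theorem gives
\begin{equation}\label{kappa}
\int_0^Ts^{-c}\kappa(s)\,\d s\lesssim\int(1+\Re\psi)^c\,\d\Upsilon .
\end{equation}
In particular $\kappa$ is integrable near $0$.

\begin{lemma}\label{lem:Schur}
For every real, square-integrable functional $V$ of $X$,
\[
\int|\bE[V\e^{i\xi\cdot X_s}]|^2\mu(\d\xi)\le\kappa(s)\,\bE V^2 .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may replace $\mu$ by $\e^{-\delta|\xi|^2}\mu$. Then $\Gamma$ is a bounded, even, nonnegative function. If $(V',X')$ is an independent copy of $(V,X)$, the left-hand side equals $\bE[VV'\Gamma(X_s-X'_s)]\le\bE[V^2\Gamma(X_s-X_s')]$. Finally, $\bE\Gamma(y-X_s')\le\kappa(s)$ for all $y$.
\end{proof}

\section{The stochastic convolution}

We regard $F$ as a cylindrical Brownian motion on the real Hilbert space $\cH=\{f\in L^2(\mu):f(-\xi)=\overline{f(\xi)}\}$. Let $\mathcal F_t$ be generated by the initial data and the noise up to time $t$. For $Z:\R^d\to\R$ put
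\[
(K_{s,x}Z)(\xi)=\bE\big[Z(x+X_s)\e^{i\xi\cdot(x+X_s)}\big].
\]
The usual mild form of \eqref{SHE}, written so that it makes sense without transition densities, is
\begin{equation}\label{mild}
u(t,x)=P_tu_0(x)+\int_0^tP_{t-s}g(u(s))(x)\,\d s+\int_0^t\langle K_{t-s,x}\sigma(u(s)),\d F_s\rangle .
\end{equation}
Let $Z$ be a predictable field and $k\ge2$. Lemma \ref{lem:Schur} and the Burkholder--Davis--Gundy (BDG) and Minkowski inequalities yield
\begin{equation}\label{BDG}
\Big\|\int_0^t\langle K_{t-s,x}Z_s,\d F_s\rangle\Big\|_k^2\lesssim\int_0^t\kappa(t-s)\,\bE\|Z_s(x+X_{t-s})\|_k^2\,\d s .
\end{equation}
Picard iteration, as in \cite{Dalang}, therefore gives a unique predictable solution with $\sup_{t\le T,x}\|u(t,x)\|_k<\infty$ for all $k$ and $T$. By the stochastic Fubini theorem,
\begin{equation}\label{flow}
u(t+\ep,x)=P_\ep u(t)(x)+\int_t^{t+\ep}P_{t+\ep-s}g(u(s))(x)\,\d s+\int_t^{t+\ep}\langle K_{t+\ep-s,x}\sigma(u(s)),\d F_s\rangle .
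\end{equation}

Fix $k\ge2$ and $T\ge1$. We measure the regularity of a random field $Z$ by the seminorms
\[
[Z]_r=\sup_x\|\bV Z(x+X_r)\|_{k/2}^{1/2}.
\]
They satisfy $[\sigma(Z)]_r\le\mathrm{Lip}(\sigma)[Z]_r$. Set
\[
\omega(r)=r^\eta+\int_0^T(1\wedge r/s)(1+\kappa(s/2))\,\d s .
\]
Then $\omega$ is nondecreasing and $\omega(0+)=0$. By \eqref{kappa}, for $c\in(0,1)$,
\begin{equation}\label{omega}
\int(1+\Re\psi)^c\,\d\Upsilon<\infty\quad\Longrightarrow\quad\omega(r)\lesssim r^{c\wedge\eta}\quad(r\le T).
\end{equation}

\begin{lemma}\label{lem:semi}
$[u(t)]_r^2\lesssim\omega(r)$, uniformly in $t,r\le T$.
\end{lemma}

\begin{proof}
Recall that $\bE(|X_r|^2\wedge1)\lesssim r$ for every L\'evy process \cite[Lemma 2.7]{KS}. Hence $[P_tu_0]_r^2\lesssim r^\eta$. Lemma \ref{lem:var} gives $[P_sg(u(t-s))]_r^2\lesssim1\wedge r/s$, which handles the drift. For the last term of \eqref{mild}, the BDG inequality in Hilbert space bounds the squared seminorm by a multiple of
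\[
\sup_x\int_0^t\|\bV K_{s,x+X_r}Z\|_{k/2}\,\d s,\qquad Z=\sigma(u(t-s)).
\]
Now $K_{s,\cdot}Z=P_{s/2}(K_{s/2,\cdot}Z)$. By Lemmas \ref{lem:var} and \ref{lem:Schur}, the variance is at most $(1\wedge2r/s)\kappa(s/2)P_{s+r}Z^2(x)$.
\end{proof}

Let $h$ be a random vector under $\bE$. It will be either constant or distributed as $X_\ep$. Put
\[
w(\xi)=\bE|\e^{i\xi\cdot h}-1|^2,\qquad N(h)=\sup_{t\le T,\,x}\big\|\bE|u(t,x+h)-u(t,x)|^2\big\|_{k/2},
\]
and let $S_l=\{2^l\le1+\Re\psi<2^{l+1}\}$ for $l\ge0$.

\begin{proposition}\label{pr:incr}
Fix $\theta\in(0,1)$. Uniformly in $h$ and $\lambda\in(0,1]$,
\[
N(h)\lesssim\bE\big[(|h|^2\wedge1)^\eta\big]+\int w\,\d\Upsilon+J .
\]
Here $J=0$ if $\sigma$ is constant. In general, $J$ can be either of
\[
J_1=\frac1\lambda\int w\,\d\Upsilon+\omega(\lambda T),\qquad
J_2=\sum_{l\ge0}\omega(2^{-l\theta})\min\Big\{\sup_{S_l}w,\ 2^l\int_{S_l}w\,\d\Upsilon\Big\}.
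\]
\end{proposition}

\begin{proof}
As in \cite{DS}, we move the increment from the kernel to the coefficient:
\[
K_{s,x+h}Z-K_{s,x}Z=\e^{i\xi\cdot h}K_{s,x}\big(Z(\cdot+h)-Z\big)+(\e^{i\xi\cdot h}-1)K_{s,x}Z .
\]
Let $N_t$ be defined like $N(h)$, but at the fixed time $t$. The BDG inequality in Hilbert space and Lemma \ref{lem:Schur} give
\[
N_t\lesssim\bE\big[(|h|^2\wedge1)^\eta\big]+\int_0^t(1+\kappa(t-s))N_s\,\d s+\int_0^TI_s(w)\,\d s,
\]
where $I_s(w)=\sup_{t\le T,x}\|\int w|K_{s,x}\sigma(u(t))|^2\d\mu\|_{k/2}$. The middle term is absorbed by considering $\sup_t\e^{-Mt}N_t$ for large $M$. If $\sigma$ is constant, then $I_s(w)=\sigma^2\int w\e^{-2s\Re\psi}\d\mu$, and we are done.

In general, let $Z=\sigma(u(t))$ and $0<r\le s$. Write
\[
Z(x+X_s)=P_rZ(x+X_{s-r})+V .
\]
By independence of increments, the first term contributes at most $\e^{-r\Re\psi}P_s|Z|(x)$ to $|K_{s,x}Z|$. For the second, conditioning on $X_{s-r}$ gives $\|\bE V^2\|_{k/2}\le[Z]_r^2\lesssim\omega(r)$. Lemma \ref{lem:Schur} and the Cauchy--Schwarz inequality now show that
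\begin{equation}\label{key}
I_s(w)\lesssim\int w\,\e^{-2r\Re\psi}\d\mu+\omega(r)\min\Big\{\kappa(s)\sup w,\ \int w\,\d\mu\Big\}.
\end{equation}
This holds for every bounded $w\ge0$. The choice $r=\lambda s$ yields $J_1$. To obtain $J_2$, apply \eqref{key} to $w1_{S_l}$ with $r=s\wedge2^{-l\theta}$, note that $\int_0^T\e^{-2r\Re\psi}\d s\lesssim2^{-l}$ on $S_l$, and sum over $l$.
\end{proof}

When $h=X_\ep$ we have $w=2\Re(1-\e^{-\ep\psi})\lesssim1\wedge\ep|\psi|$. Also, \eqref{BDG} and \eqref{flow} give
\begin{equation}\label{time}
\|u(t+\ep,x)-u(t,x)\|_k^2\lesssim N(X_\ep)+\int_0^\ep(1+\kappa(s))\,\d s\qquad(t\le T,\ \ep\le1).
\end{equation}
Use $J_1$, let the increment tend to $0$, and then let $\lambda\to0$. It follows that, under \eqref{Dalang} alone,
\begin{equation}\label{cont}
u:[0,T]\times\R^d\to L^k(\Omega)\quad\text{is uniformly continuous.}
\end{equation}

\section{The nonlinear heat equation}\label{s:heat}

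\begin{proof}[Proof of Theorem \ref{th:heat}(a) and (c)]
Suppose $0<a<\indH$, so that $\omega(r)\lesssim r^{a\wedge\eta}$ and $\int_0^\ep\kappa\lesssim\ep^a$. By \eqref{upper}, the choice $J_1$ with $\lambda=\ep^{a/2}$ bounds \eqref{time} by a positive power of $\ep$. If $0<b<\indL$, then $J_1$ with $\lambda=|h|^b$ bounds $N(h)$ by a positive power of $|h|$ for $|h|\le1$. These powers do not depend on $k$, so Kolmogorov's continuity theorem gives (a).

For (c) it suffices to show that $N(X_\ep)\lesssim\ep^a$ and $N(h)\lesssim|h|^{2b}$. This is immediate when $J=0$. Otherwise we use $J_2$.

If $|\psi|\lesssim1+\Re\psi$ and $h=X_\ep$, then $\sup_{S_l}w\lesssim\ep^a2^{la}$. Choose $c<\indH$ and $\theta<1$ with $c\theta>a$. Then \eqref{omega} gives $J_2\lesssim\ep^a$.

Suppose that $\Re\psi=|\xi|^{q+o(1)}$ and that $h$ is constant, so that $w\lesssim|h|^{2b}|\xi|^{2b}$. Pick $b'\in(b,\indL)$. Then \eqref{omega} applies to every $c<1\wedge(2b'/q)$. If $2b<q$, choose $c\theta>2b/q$ and use $\sup_{S_l}w\lesssim|h|^{2b}2^{l(2b/q+o(1))}$. If $2b\ge q$, choose $c\theta$ so close to $1$ that $2^{l(1-c\theta)}\lesssim(1+|\xi|)^{2(b'-b)}$ on $S_l$, and use the second entry of the minimum. In both cases $J_2\lesssim|h|^{2b}$.
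\end{proof}

Part (b) rests on the following anti-concentration estimate.

\begin{proposition}\label{pr:anti}
Fix $t>0$ and $x$. Let $\ep_i\ge0$, $h_i\in\R^d$ and $r_i>0$ satisfy $(\ep_i,h_i)\to0$ and $r_i^{-2}\Upsilon(A(\ep_i,h_i))\to\infty$. Then
\[
\P\big\{\sigma(u(t,x))\ne0,\ |u(t,x)-u(t+\ep_i,x+h_i)|\le r_i\big\}\to0 .
\]
\end{proposition}

\begin{proof}
Let $\tau\in(0,t\wedge1)$ be small, let $\ep,|h|\le\tau$, and suppose that $A=A(\ep,h)$ has positive measure. Put
\[
\ell f=f(t,x)-f(t+\ep,x+h),\qquad\sigma_0=\sigma(u(t-\tau,x)),\qquad
\varsigma^2=\int_0^\tau\!\!\int_A\e^{-2s\Re\psi}\d\mu\,\d s\gtrsim\tau\Upsilon(A).
\]

\emph{Step 1: a shift of the noise.} For $s\in[t-\tau,t)$ define
\[
\phi_s(\xi)=\varsigma^{-1}1_A(\xi)\e^{i\xi\cdot x-(t-s)\psi(\xi)},\qquad\gamma_s(y)=\int\e^{i\xi\cdot y}\,\overline{\phi_s(\xi)}\,\mu(\d\xi),
\]
and let both vanish for other $s$. Then $\int\|\phi_s\|_\cH^2\d s=1$ and $\int\sup|\gamma_s|\,\d s\le2\varsigma$. The function $v_0(t',y)=\int_0^{t'}P_{t'-s}\gamma_s(y)\,\d s$ satisfies
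\begin{equation}\label{v0}
\ell v_0=\frac1\varsigma\int_0^\tau\!\!\int_A\big(1-\Re\e^{i\xi\cdot h-\ep\psi}\big)\e^{-2s\Re\psi}\d\mu\,\d s\ge\frac\varsigma2 .
\end{equation}
For $z\in[0,1]$, let $u^z$ be the solution driven by $F+z\int_0^\cdot\phi_s\d s$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give, for functionals $\Phi\ge0$,
\begin{equation}\label{CM}
\E\Phi(u^z)\le\sqrt\e\,\|\Phi(u)\|_2,\qquad\E\Phi(u)\le\sqrt\e\,\|\Phi(u^z)\|_2 .
\end{equation}

\emph{Step 2: the effect of the shift.} The field $u^z$ agrees with $u$ up to time $t-\tau$. It satisfies \eqref{mild} at $(t',y)$ with the additional term
\begin{equation}\label{extra}
z\int_0^{t'}P_{t'-s}\big(\sigma(u^z(s))\gamma_s\big)(y)\,\d s,
\end{equation}
whose $L^2(\Omega)$-norm is $O(\varsigma)$ by \eqref{CM}. Let $M=\sup_{t'\le t+\tau,y}\|(u^z-u)(t',y)\|_2$, which is finite. By \eqref{BDG}, the remaining terms of $u^z-u$ have norm at most $CM(\int_0^{2\tau}(1+\kappa))^{1/2}$. Hence $M\lesssim\varsigma$ for small $\tau$, and those terms have norm $o(\varsigma)$ as $\tau\to0$.

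By \eqref{cont} and \eqref{CM}, replacing $\sigma(u^z(s))$ by $\sigma_0$ in \eqref{extra} also costs $o(\varsigma)$ when $t'\le t+\tau$ and $|y-x|\le\tau$. Thus
\begin{equation}\label{lin}
\|\ell u^z-\ell u-z\sigma_0\ell v_0\|_2\le\theta(\tau)\varsigma,
\end{equation}
where $\theta(0+)=0$ and $\theta$ does not depend on $z,\ep,h$.

\emph{Step 3: almost disjoint events.} Fix $\delta>0$ and an integer $m\ge1$. Let
\[
E_z=\{|\sigma_0|\ge\delta,\ |\ell u^z|\le\delta\varsigma/(8m)\}.
\]
By \eqref{CM}, $\P(E_z)\ge\P(E_0)^2/\e$. If $|z-z'|\ge1/m$, then \eqref{v0}, \eqref{lin} and Chebyshev's inequality give $\P(E_z\cap E_{z'})\le(8m\theta(\tau)/\delta)^2$. Bonferroni's inequality for $z=1/m,\dots,1$ yields
\[
m\P(E_0)^2/\e\le1+m^2(8m\theta(\tau)/\delta)^2\le2
\]
once $\tau$ is small. For such a fixed $\tau$, take $(\ep,h)=(\ep_i,h_i)$. Then $r_i\le\delta\varsigma/(8m)$ for all large $i$, so
\[
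\limsup_i\P\{|\sigma(u(t,x))|\ge2\delta,\ |\ell u|\le r_i\}\le\sqrt{2\e/m}+\P\{|\sigma(u(t,x))-\sigma_0|>\delta\}.
\]
Let $\tau\to0$, then $m\to\infty$, and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:heat}(b)]
Let $\indH<a<1$. By Lemma \ref{lem:ind}, Proposition \ref{pr:anti} applies to some sequence with $h_i=0$ and $r_i=\ep_i^{a/2}$. Thus, a.s.\ on $\{\sigma(u(t,x))\ne0\}$, the time increment exceeds $\ep_i^{a/2}$ infinitely often. The same argument with $\ep_i=0$ and $r_i=|h_i|^b$, where $\indL<b<1$, gives the spatial bound. That bound is trivial if $\indL=1$.

It remains to show that the time exponent never exceeds $1/2$. By \eqref{BDG}, \eqref{flow} and \eqref{cont},
\[
u(t+\ep,x)-u(t,x)=(\mathcal F_t\text{-measurable})+\sigma(u(t,x))G_\ep+R_\ep .
\]
Here $G_\ep$ is centered Gaussian and independent of $\mathcal F_t$, with variance $\int_0^\ep\kappa(2s)\d s\ge\frac12\int_0^\ep\kappa\gtrsim\ep$, and $\|R_\ep\|_2=o(\|G_\ep\|_2)$. Conditioning on $\mathcal F_t$ gives the conclusion of Proposition \ref{pr:anti} with $h_i=0$ and $r_i=\ep_i^\alpha$, for every $\alpha>1/2$.
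\end{proof}

\section{The nonlinear wave equation}\label{s:wave}

Let $G_t=\sin(t\sqrt\psi)/\sqrt\psi$, with $G_t=t$ where $\psi=0$, and let $e_x(\xi)=\e^{i\xi\cdot x}$. The solution of the linear equation is
\[
W(t,x)=\int_0^t\langle G_{t-s}e_x,\d F_s\rangle .
\]
On the canonical space, spatial translations of the noise define a strongly continuous unitary group $U_x$ on $L^2(\Omega)$, which preserves each $L^2(\mathcal F_t)$. By Stone's theorem, $U_x=\e^{ix\cdot D}$. The solution of \eqref{SWE} is the field $u(t,x)=U_xu(t,0)$ that satisfies
\begin{equation}\label{mildW}
u=W+v,\qquad v(t,x)=\int_0^tG_{t-s}(D)\,g(u(s,x))\,\d s .
\end{equation}
Since $G_t(D)$ has norm at most $t$, Picard iteration gives a unique solution $u(\cdot,0)\in C(\R_+;L^2(\Omega))$, and it is adapted. The operator $G_t(D)$ is the strong limit of convolutions with mollified fundamental solutions. So this is the solution used in \cite{CD} and \cite[Section 6]{KS}.

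\begin{proof}[Proof of Theorem \ref{th:wave}]
By stationarity we take $x=0$ and omit it. All times lie in a bounded interval. We have
\begin{equation}\label{G}
\int_0^\tau G_s^2\,\d s\asymp\tau^3\wedge\frac\tau\psi .
\end{equation}
Let $\varsigma(h)^2=\int|\e^{i\xi\cdot h}-1|^2\Upsilon(\d\xi)$. By \eqref{G}, $\|(U_h-I)W(t)\|_2\lesssim\varsigma(h)$. Gronwall's lemma then gives
\begin{equation}\label{gu}
\|(U_h-I)g(u(t))\|_2\lesssim\|(U_h-I)u(t)\|_2\lesssim\varsigma(h)\qquad(h\in\R^d).
\end{equation}

\emph{Regularity in time.} Let $0<a<\indH$. Square \eqref{gu}, put $h=X_{\ep^2}$ and apply $\bE$. By \eqref{upper},
\[
\big\|\big(1\wedge\ep\sqrt{\psi(D)}\big)g(u(t))\big\|_2\lesssim\ep^a .
\]
Now $v(t)=\int_0^t\dot v$, where $\dot v(t)=\int_0^t\cos((t-s)\sqrt{\psi(D)})\,g(u(s))\,\d s$. It follows that $\|\dot v(t+\ep)-\dot v(t)\|_2\lesssim\ep^a$. By Tonelli's theorem, $\dot v$ lies a.s.\ in the Sobolev space $H^{a'}_{loc}$ for every $a'<a$. By Sobolev embedding, $v$ is locally H\"older continuous of every order below $1\wedge(a+\frac12)$. On the other hand, $W$ is Gaussian and
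\[
\|W(t+\ep)-W(t)\|_2^2\lesssim\int(\ep^2\wedge\psi^{-1})\,\d\mu\lesssim\ep^{2a}.
\]
Kolmogorov's theorem completes the proof of (a).

\emph{Irregularity in time.} Let $\indH<a<1$. The variance of $W(t+\ep)-W(t)$ is at least
\[
\int\frac{4\sin^2(\ep\sqrt\psi/2)}\psi\int_0^t\cos^2\big((s+\ep/2)\sqrt\psi\big)\d s\,\d\mu\gtrsim\int_{\psi\ge4/t^2}\sin^2(\ep\sqrt\psi/2)\,\d\Upsilon .
\]
Also $\|v(t+\ep)-v(t)\|_2\lesssim\ep$. By Lemma \ref{lem:ind}, $\ep^{-a}|u(t+\ep)-u(t)|\to\infty$ in probability along a sequence $\ep\to0$, and hence a.s.\ along a subsequence.

\emph{Irregularity in space.} Let $\tau<t\wedge1$. Split both integrals that define $u(t)$ at time $t-\tau$:
\[
(U_h-I)u(t)=(\mathcal F_{t-\tau}\text{-measurable})+Y+R .
\]
Here $Y$ is centered Gaussian and independent of $\mathcal F_{t-\tau}$. By \eqref{G} and \eqref{gu}, $\|Y\|_2\gtrsim\tau^{3/2}\varsigma(h)$ and $\|R\|_2\lesssim\tau^2\varsigma(h)$. If $\varsigma(h)>0$ and $r=\tau^{7/4}\varsigma(h)$, then
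\[
\P\{|(U_h-I)u(t)|\le r\}\le\P\{|R|>r\}+\sup_y\P\{|y+Y|\le2r\}\lesssim\tau^{1/4}.
\]
Let $\indL<b<1$. Since $\varsigma(h)^2\ge\Upsilon(A(0,h))$ and $\tau$ is arbitrary, Lemma \ref{lem:ind} shows that $|h|^{-b}|(U_h-I)u(t)|\to\infty$ in probability along a sequence $h\to0$. This proves (b).
\end{proof}

\section{Focusing in high dimensions}\label{s:false}

We now work under the hypotheses of Theorem \ref{th:false}, and write $\Box=\partial_s^2-\Delta$.

\subsection{A deterministic estimate}

Suppose that $v$ vanishes for negative times and that $\Box v\in L^2_{loc}$. If $\cC(s)$ denotes the slice of a backward light cone at time $s$, the local energy inequality states that
\begin{equation}\label{energy}
\|\partial_sv(s)\|_{L^2(\cC(s))}\le\int_0^s\|\Box v(r)\|_{L^2(\cC(r))}\,\d r .
\end{equation}
By Picard iteration, for each continuous $w$ there is a unique $v=v[w]\in L^2_{loc}(\R^{1+d})$ that vanishes for $s<0$ and solves $\Box v=g(w+v)1_{s>0}$. It depends continuously on $w$.

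A measurable version of the field $v$ in \eqref{mildW} a.s.\ equals $v[W]$. Indeed, let $\varphi$ be a test function with spatial Fourier transform $\hat\varphi$. Then $\int\varphi(s,x)U_x\,\d x=\hat\varphi(s,D)$ and $\int_s^\infty\widehat{\Box\varphi}(t)G_{t-s}\,\d t=\hat\varphi(s)$. Hence $\iint v\,\Box\varphi=\iint_{s>0}g(u)\varphi$ a.s., and countably many $\varphi$ suffice.

Given a point $(T,x)$ with $T>0$, which we call the tip, define
\[
\varrho(s,y)=s+|y-x|-T,\qquad Q(s,y)=|y-x|^2-(T-s)^2,\qquad\cC_\ep=\{s\ge0,\ \varrho\le\ep\}.
\]
Since $Q=\varrho\,(2|y-x|-\varrho)$, we have $Q\le0$ on $\cC_0$ and $Q_+\lesssim\ep$ on $\cC_\ep$.

\begin{lemma}\label{lem:focus}
For each $c>0$ there is $C=C(c,d,g,T)$ such that the following holds for $\ep<1/C$. Suppose that $w\le1+Q_+$ on $\cC_\ep$, and that $S\subset\cC_{\ep/2}$ satisfies
\[
|y-x|\ge c\ \text{ and }\ w\ge1+c\ep\ \text{ on }S,\qquad\vol(\cC_\ep\cap\{w>1\})\le\ep^{-3/2}\vol(S).
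\]
Then the average of $|v[w]|$ over the ball of radius $C\ep$ about $(T,x)$ is at least $C^{-1}\ep^{n-(d-1)/2}\vol(S)$.
\end{lemma}

\begin{proof}
On $\cC_0$ we have $g(w)=0$, so $v=0$ there by \eqref{energy} and Gronwall's lemma. The shell $\cC_\ep\setminus\cC_0$ has thickness at most $\ep$ in the time direction. Therefore, with all norms in $L^2(\cC_\ep)$,
\[
\|v\|\le\ep\|\partial_sv\|\lesssim\ep(\|g(w)\|+\|v\|).
\]
For small $\ep$ this gives $\|v\|\lesssim\ep\|g(w)\|\lesssim\ep^{n+1/4}\vol(S)^{1/2}$. Consequently,
\begin{equation}\label{source}
\int_Sg(w+v)\ge(c\ep)^n\vol(S)-\mathrm{Lip}(g)\vol(S)^{1/2}\|v\|\gtrsim\ep^n\vol(S).
\end{equation}

We test the equation against a radial wave that is positive in the shell, built from the classical progressive wave expansion. Let $m=(d-1)/2$, $r=|y-x|$ and $\lambda=\ep-\varrho$. Define $\Sigma(z)=\sum_ia_iz^i$ by
\[
a_0=1,\qquad2(i+1)(i+4)a_{i+1}=[m(m-1)-i(i+1)]a_i .
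\]
The series converges for $|z|<2$. For radial $U$ we have
\[
\Box(r^{-m}U)=r^{-m}\big(U_{ss}-U_{rr}+m(m-1)r^{-2}U\big).
\]
Hence the recursion shows that the $C^2$ function $\Phi=r^{-m}\lambda_+^3\Sigma(\lambda/r)$ solves $\Box\Phi=0$ where $r>\lambda_+$.

Fix $M>2$ such that $\frac12\le\Sigma\le2$ on $[0,2/M]$. Let $\chi\ge0$ be smooth, equal to $0$ on $[0,M]$ and to $1$ on $[2M,\infty)$. We use the test function $\chi(r/\ep)\Phi$, cut off smoothly in the regions $-\ep<\varrho<0$ and $s<0$. These last cutoffs have no effect, since $v$ and $\Box v$ vanish there.

In the shell, $\Box(\chi\Phi)$ is supported where $r\le2M\ep$, hence within distance $C\ep$ of the tip, and it is $O(\ep^{1-m})$. Moreover $\chi\Phi\ge0$ in the shell, and $\chi\Phi\gtrsim\ep^3$ on $S$. Since $g\ge0$, \eqref{source} yields
\[
\ep^{n+3}\vol(S)\lesssim\int_{\cC_\ep\setminus\cC_0}g(w+v)\chi\Phi=\int_{\cC_\ep\setminus\cC_0}v\,\Box(\chi\Phi)\lesssim\ep^{1-m}\int_{\text{ball}}|v| .
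\]
The ball has volume of order $\ep^{2m+2}$, and the lemma follows.
\end{proof}

\subsection{The linear solution}

Let $\B$ be a closed ball and $N\ge0$ an integer. Since $\mu$ has moments of all orders, $B(s,y)=\int_0^s\langle e_y,\d F_r\rangle$ is a Brownian motion in $C^N(\B)$. Likewise $W$ is a $C^1$ curve in that space, with $\dot W(s)=B(s)+\int_0^s\Delta W$. Hence
\begin{equation}\label{R}
R_s(h,y):=W(s+h,y)-W(s,y)-h\dot W(s,y)=\int_s^{s+h}[B(r,y)-B(s,y)]\,\d r+O(h^2).
\end{equation}
The error term is locally uniform, with a random constant that has all moments.

The space $\cV=\{\Gamma*\varphi:\varphi\in C_c^\infty(\R^d)\}$ is dense in $C^N(\B)$. Indeed, a compactly supported distribution that annihilates $\cV$ has an entire Fourier transform that vanishes on the open set $\{\hat\Gamma\ne0\}$.

If $\chi\in C_c^\infty(0,\infty)$ and $f=\Gamma*\varphi$, then $\Box(\chi f)=\Gamma*(\chi''\varphi-\chi\Delta\varphi)$. Thus $\chi(s)f(y)$ belongs to the Cameron--Martin space of $W$, with norm at most $C_f\|\chi\|_{H^2}$. In particular, the Gaussian vector $(W(1),\dot W(1))$ has full support in $C^N(\B)^2$.

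\subsection{Unbounded moments}

We use two facts about a centered Gaussian measure $\nu$. First, $\nu(A\cap A')\ge\nu(A)\nu(A')$ for closed, symmetric, convex sets \cite{Royen}. Second, if $A$ is symmetric and $f$ has Cameron--Martin norm $L$, then $\nu(A+f)\ge\e^{-L^2/2}\nu(A)$. The latter follows from the Cameron--Martin formula and Jensen's inequality.

\begin{proof}[Proof of Theorem \ref{th:false}(a)]
Take the tip $(T,0)$ with $T=t_0/2$, and a point $(s_0,y_0)$ with $s_0=|y_0|=T/2$. Let $\B=\{|y|\le T+1\}$, $N=10d$, $\lambda=\ep^{0.7}$ and
\[
\rho(s,y)=\big((s-s_0)^2+\lambda^2\big)^{3/4}+|y-y_0|^N .
\]
Fix $\delta\in(0,T/4)$ so that $|W|\le1$ on $[0,\delta]\times\B$ with probability at least $1/2$. We claim that there are constants $M,C$ such that, for small $\ep$, the event
\[
\mathcal E=\{|W|\le1\text{ on }[0,\delta]\times\B\}\cap\{|W|\le M\rho\text{ on }[0,T+1]\times\B\}
\]
has probability at least $\ep^C$. To see this, consider the following symmetric convex events, where $M'$ is a large constant.
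\begin{compactitem}
\item A given derivative of order less than $N$ of $W(s_0)$ or $\dot W(s_0)$ at $y_0$ is at most $\lambda^{3/2}$ in absolute value. The number of these events is fixed, and each has probability $\gtrsim\lambda^{3/2}$.
\item The $C^N(\B)$-norms of $W(s_0)$ and $\dot W(s_0)$ are at most $M'$. This has probability at least $1/2$.
\item For a given dyadic $l\in[\lambda,2(T+1)]$, we have $|R_{s_0}(h,y)|\le M'l^{3/2}$ whenever $|h|\le l$, $s_0+h\ge0$ and $y\in\B$. There are $O(\log(1/\ep))$ such events. Each has probability at least $1/2$, by \eqref{R}, Brownian scaling and Markov's inequality.
\end{compactitem}
By Taylor's formula, these events together imply $|W|\le M\rho$. The correlation inequality proves the claim.

Enlarge $M$ so that $1+Q-M\rho\le0$ on $[0,\delta]\times\B$. We can write $1+Q-(M+1)\rho=a(s)+b(y)$, where $b$ is a polynomial independent of $\ep$ and $a$ is bounded on $[0,T+2]$ uniformly in $\ep$. Approximation from a dense subspace can preserve finitely many continuous linear functionals. So we can approximate $1$ and $b$ in $C^N(\B)$ by $f_1,f_2\in\cV$ that have the same derivatives of order less than $N$ at $y_0$. By Taylor's formula, we may fix $f_1,f_2$ independently of $\ep$ so that
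\[
|af_1+f_2-a-b|\le|y-y_0|^N\le\rho\quad\text{on }[0,T+1]\times\B .
\]

Let $\chi\in C_c^\infty(0,T+2)$ take values in $[0,1]$ and equal $1$ on $[\delta,T+1]$. Put $f=\chi(af_1+f_2)$. The squared Cameron--Martin norm of $f$ is $\lesssim1+\int_0^{T+2}|a''|^2\lesssim\log(1/\ep)$. On $\mathcal E$, the function $w=W+f$ satisfies, for $y\in\B$,
\begin{equation}\label{shape}
w\le1\quad(s\le\delta),\qquad1+Q-(2M+2)\rho\le w\le1+Q\quad(\delta\le s\le T+1).
\end{equation}
Therefore $w=W$ itself satisfies \eqref{shape} with probability at least $\ep^{C'}$, for some constant $C'$.

Assume \eqref{shape}. For a small constant $c$, let
\[
S=\{|s-s_0|\le\lambda,\ |y-y_0|\le c\ep^{1/N},\ \ep/4\le\varrho\le\ep/2\}.
\]
On $S$ we have $Q\gtrsim\ep$ and $\rho\le c^N\ep+o(\ep)$, so $w-1\gtrsim\ep$. Also $\vol(S)\asymp\ep^{1.7+(d-1)/N}\ge\ep^{1.8}$, whereas $\vol(\cC_\ep\setminus\cC_0)\lesssim\ep$. Lemma \ref{lem:focus} applies. Since $(d-1)/2\ge n+2$, the average of $|v[w]|$ near the tip is $\gtrsim\ep^{-1/5}$. By Minkowski's inequality and stationarity,
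\[
\sup_{t\le t_0}\|v(t,0)\|_k\gtrsim\ep^{-1/5+C'/k}.
\]
Take $k>5C'$ and let $\ep\to0$. The moments of $W$ are bounded, so (a) follows.
\end{proof}

\subsection{Unbounded sample functions}

The preceding proof used a different event for each $\ep$. For part (b), a single event of positive probability must serve all small $\ep$.

\begin{proof}[Proof of Theorem \ref{th:false}(b)]
We use Lemma \ref{lem:contact} of the Appendix with $j=4n+7$, together with its notation. Extend the map $Y$ of that lemma to a Lipschitz map from $C^6(\B)^2$ into $\B$, and put $Y_s=Y(W(s),\dot W(s))$. This process is adapted, and $\|Y_r-Y_s\|_k\lesssim|r-s|^{1/2}$ on bounded intervals.

\emph{Step 1: the noise along the contact point.} By L\'evy's characterization, $\beta(s)=\int_0^s\langle e_{Y_r},\d F_r\rangle$ is a Brownian motion with variance parameter $\Gamma(0)$. Define
\[
\Xi(s,r)=\beta(r)-\beta(s)-B(r,Y_s)+B(s,Y_s)\qquad(s,r\in[0,3]).
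\]
For $s<r$ this equals $\int_s^r\langle e_{Y_q}-e_{Y_s},\d F_q\rangle$, so $\|\Xi(s,r)\|_k\lesssim|r-s|$ by the BDG inequality. The same bound holds for $r<s$, because
\[
|\Xi(s,r)+\Xi(r,s)|\lesssim\|B(r)-B(s)\|_{C^1(\B)}|Y_r-Y_s| .
\]
Let $\iota>0$. By the Borel--Cantelli lemma, a.s.\ for all large $l$ we have $|\Xi(s,r)|\le2^{-l(1-\iota)}$ whenever $s,r\in8^{-l}\Z$ and $|r-s|\le2^{1-l}$. Since $\Xi$ is a.s.\ jointly H\"older continuous of order $1/3$, it follows that a.s.
\begin{equation}\label{Xi}
|\Xi(s,r)|\lesssim|r-s|^{1-\iota}\quad\text{for all }s,r\in[0,3].
\end{equation}
From here on, constants may depend on the sample point.

\emph{Step 2: an exceptional time.} With positive probability, $(W(s),\dot W(s))\in\cU$ for all $s$ in some subinterval of $(1,2)$. We work on this event. In that subinterval, choose the time $s$ given by Lemma \ref{lem:IBM}, and let $\vartheta$ be the exponent of that lemma. Let $t,x,\zeta,\phi_0,\phi_1$ be the objects attached to $(W(s),\dot W(s))$ by Lemma \ref{lem:contact}. Take the tip $(s+t,x)$. Then
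\begin{equation}\label{gap}
(1+Q-W)(s+h,y)=\phi_0(y)+h\phi_1(y)-h^2-R_s(h,y).
\end{equation}

Take $\iota=\vartheta/2$. By \eqref{R} and \eqref{Xi}, $R_s(h,Y_s)\le-\frac12|h|^{2-\vartheta}$ for small $|h|$. Next, $B$ is H\"older continuous in $C^1(\B)$ of every order below $1/2$. So \eqref{R}, \eqref{contact2} and Young's inequality give
\[
|R_s(h,y)-R_s(h,Y_s)|\le C|h|^{3/2-\iota}\phi_0(y)^{1/4}+Ch^2\le\tfrac14\phi_0(y)+C'|h|^{2-2\vartheta/3}.
\]
Also $|h\phi_1|\le\frac14\phi_0+Ch^2$ and $|R_s(h,y)|\lesssim|h|^{1.45}$. Inserting these bounds in \eqref{gap}, we find $\delta\in(0,1/10)$ such that
\begin{equation}\label{local}
\tfrac12\phi_0(y)\le(1+Q-W)(s+h,y)\le2\phi_0(y)+C|h|^{1.45}\qquad(|h|\le\delta,\ y\in\B).
\end{equation}
Decrease $\delta$ so that, in addition, $W\le1$ on $[0,\delta]\times\{|y|\le4\}$.

\emph{Step 3: the rest of the cone.} Fix $f\in\cV$ with $f\ge1$ on $\{|y|\le4\}$. Fix also a countable family of nonnegative functions in $C_c^\infty(0,\infty)$ with the following property: for every compact $I\subset(0,\infty)$, every point outside $I$ and every $M$, some member exceeds $M$ on $I$ and vanishes near that point. Neither choice depends on the sample point.

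Choose $\chi$ from this family, vanishing near $s$, so that $w=W-\chi f$ is at most $1$ on $([\delta,4]\setminus(s-\delta,s+\delta))\times\{|y|\le4\}$. For small $\ep$, the slices of $\cC_\ep$ at times within $\delta$ of $s$ lie in $\B$. By \eqref{local}, $w\le1+Q_+$ on $\cC_\ep$, and $w>1$ there only where $\phi_0\lesssim\ep$. Hence \eqref{contact1} gives
\begin{equation}\label{supp}
\vol(\cC_\ep\cap\{w>1\})\lesssim\ep^{j/4+(d-j)/2}.
\end{equation}

Define
\[
S=\{(s+h,y):\ |h|\le\ep^{0.7},\ y\in\B,\ \phi_0(y)\le\ep/100,\ \ep/4\le\varrho\le\ep/2\}.
\]
For small $\ep$, we have $w=W$ and $Q\ge\varrho$ on $S$. Thus $w\ge1+\ep/8$ there, by \eqref{local}.

To bound the volume of $S$ from below, use the coordinates $p$ and $\tilde z=z-\zeta(p)$. There is $c_1>0$ such that $\phi_0\le\ep/100$ when $|p|^2+|\tilde z|\le2c_1\sqrt\ep$. Start from any point with $|h|\le\ep^{0.7}$, $\tilde z_0=0$ and $|p|^2+|\tilde z|\le c_2\sqrt\ep$. There $|\varrho|\le Cc_2\sqrt\ep+\ep^{0.7}$, by \eqref{contact2}. Near $Y_s$ we have $\partial\varrho/\partial z_0\in[\frac12,1]$. If $c_2$ is small compared with $c_1$, then varying $\tilde z_0$ over $[-c_1\sqrt\ep,c_1\sqrt\ep]$ produces a segment of length at least $\ep/4$ in $S$. Therefore
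\[
\vol(S)\gtrsim\ep^{1.7+j/4+(d-j-1)/2}.
\]
By \eqref{supp}, the ratio of the two volumes is $O(\ep^{-1.2})$, so Lemma \ref{lem:focus} applies for all small $\ep$. The average of $|v[w]|$ near the tip is
\[
\gtrsim\ep^{n+1.7-j/4}=\ep^{-1/20}.
\]

\emph{Step 4: conclusion.} Let $\mathcal N$ be the Borel set of continuous functions $w$ such that $v[w]\notin L^\infty_{loc}$. We have shown that, with positive probability, $W-\chi f\in\mathcal N$ for some $\chi$ in a fixed countable family. Hence this has positive probability for one fixed $\chi$. The laws of $W-\chi f$ and $W$ are equivalent, so $\P\{W\in\mathcal N\}>0$.

The set $\mathcal N$ is invariant under spatial translations. The Gaussian field $W$ is mixing under these translations, because its covariances tend to zero by the Riemann--Lebesgue lemma. Thus $\P\{W\in\mathcal N\}=1$. Since $u=W+v[W]$ and $W$ is continuous, (b) follows.
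\end{proof}

\appendix
\section{Appendix}

The first lemma says that fourth-order contact with a light cone in $j$ directions persists under perturbation, provided that the tip has enough coordinates to adjust.

Let $d\ge\binom{j+3}3+2j+1$ and $\B=\{|y|\le2\}$. Write $y=(p,z)\in\R^j\times\R^{d-j}$. Label distinct coordinates of $z$ as $z_\alpha$ for $|\alpha|\le3$ and $z'_\alpha$ for $|\alpha|\le1$, where $\alpha\in\Z_+^j$. Let $\mathbf e$ be the unit vector in the direction of $z_0$. For $(f_0,f_1)\in C^6(\B)^2$, $t\in\R$ and $x\in\R^d$, put
\[
\phi_0(y)=1+|y-x|^2-t^2-f_0(y),\qquad\phi_1(y)=2t-f_1(y).
\]

\begin{lemma}\label{lem:contact}
There is a nonempty open set $\cU\subset C^6(\B)^2$ such that to each $(f_0,f_1)\in\cU$ one can attach $t$, $x$ and a $C^2$ map $z=\zeta(p)$, defined near $p=0$, with the following properties. The point $Y=(0,\zeta(0))$ is a Lipschitz function of $(f_0,f_1)$, and $|t-1|+|x|+|Y-\mathbf e|<1/10$. Moreover, $\phi_0>0$ on $\B\setminus\{Y\}$, and
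\begin{align}
\phi_0&\asymp|p|^4+|z-\zeta(p)|^2&&\text{near }Y,\label{contact1}\\
|\phi_1|+\big||y-x|-t\big|+|y-Y|^2&\lesssim\sqrt{\phi_0}&&\text{on }\B.\label{contact2}
\end{align}
\end{lemma}

\begin{proof}
Let $V(p)\in\R^{d-j}$ have coordinates $z_\alpha=p^\alpha$, and all others zero. Consider the model
\[
f_0^*=|y|^2-|p|^4-|z-V(p)|^2,\qquad f_1^*=2-\sum_{|\alpha|\le1}z'_\alpha p^\alpha .
\]
For $f=f^*$ and $(t,x)=(1,0)$ we have $\phi_0=|p|^4+|z-V(p)|^2$, which vanishes only at $\mathbf e$. By the implicit function theorem, for $(f,x,p)$ near $(f^*,0,0)$ the equation $\partial_z\phi_0=0$ has a unique solution $z=\zeta(p)$ near $V(0)$. This solution is jointly $C^5$ in $(f,x,p)$. Define
\[
\Psi_1(p)=|(p,\zeta(p))-x|^2-t^2,\qquad\Psi_2(p)=\phi_0(p,\zeta(p)),\qquad\Psi_3(p)=\phi_1(p,\zeta(p)).
\]
We seek $(t,x)$ such that
\begin{equation}\label{jets}
\Psi_1=O(|p|^2),\qquad\Psi_2=O(|p|^4),\qquad\Psi_3=O(|p|^2).
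\end{equation}
This is a finite system of $C^1$ equations for the Taylor coefficients at $p=0$.

Write $x=(x_p,x_z)$, and set the unlabelled coordinates of $x_z$ equal to zero. For $f=f^*$ one finds $\zeta=V+x_z$, and
\begin{align*}
\Psi_1&=1-t^2+|x_p|^2-2x_p\cdot p+O(|p|^2),\\
\Psi_2&=1-t^2+|x_p|^2-2x_p\cdot p-2\sum_{|\alpha|\le3}x_\alpha p^\alpha+|p|^4,\\
\Psi_3&=2t-2+\sum_{|\alpha|\le1}x'_\alpha p^\alpha .
\end{align*}
Thus \eqref{jets} holds at $(t,x)=(1,0)$. The Jacobian of the system with respect to the three groups $(t,x_p)$, $(x_\alpha)$, $(x'_\alpha)$ is block triangular and invertible. By the implicit function theorem, \eqref{jets} has a solution $(t,x)$ that is a $C^1$ function of $f$ near $f^*$.

Let $\cU$ be a sufficiently small ball about $f^*$. On a fixed neighborhood of $\mathbf e$ we then have $\partial_z^2\phi_0\ge I$, and the fourth derivatives of $\Psi_2-|p|^4$ are uniformly small. Taylor's formula gives \eqref{contact1} on that neighborhood. Outside it, $\phi_0>0$ by uniform closeness to the model. Finally, \eqref{contact2} follows from \eqref{jets} and \eqref{contact1} near $Y$, and from compactness elsewhere.
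\end{proof}

The second lemma provides times at which integrated Brownian motion falls away from its tangent faster than quadratically. Sinai \cite{Sinai} studied the dimension of the relevant contact set. We need only a crude covering bound, which we prove directly.

\begin{lemma}\label{lem:IBM}
There is $\vartheta\in(0,1)$ with the following property. If $\beta$ is a nondegenerate Brownian motion, then a.s.\ every open interval of $(0,\infty)$ contains a time $s$ such that
\[
\int_s^{s+h}[\beta(r)-\beta(s)]\,\d r\le-|h|^{2-\vartheta}\quad\text{for all sufficiently small }h\in\R .
\]
\end{lemma}

\begin{proof}
It suffices to treat standard Brownian motion and a fixed compact interval $J\subset(0,\infty)$, since constant factors are absorbed by decreasing $\vartheta$. Let $I(s)=\int_0^s\beta$ and $D_h(a)=I(a+h)+I(a-h)-2I(a)$.

For fixed $a\in J$ and large $i$, the variables
\[
Z_i(a)=2^{3i/2}D_{2^{-i}}(a)=2^{3i/2}\int(2^{-i}-|r-a|)_+\,\d\beta(r)
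\]
are centered Gaussian, with variance $2/3$ and covariances in $[0,2^{-|i-i'|/2}]$. Their covariance matrix therefore has bounded norm. Hence $\sum_{l/2\le i\le l}(Z_i(a)-1)_+$ has mean $\gtrsim l$, and is an $O(\sqrt l)$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration, the probability that it vanishes is exponentially small in $l$.

Put $\delta=4^{-l}$. By Markov's inequality and the Borel--Cantelli lemma, there is an absolute $c\in(0,\frac12)$ such that a.s., for all large $l$,
\begin{equation}\label{count}
\#\{a\in J\cap\delta\Z:\ Z_i(a)\le1\text{ for all }l/2\le i\le l\}\le\delta^{2c-1}.
\end{equation}

Fix such a path. Choose $M>0$ so large that $I(r)-Mr^2$ lies strictly above its chord over $J$ at the midpoint. Put $f_\tau(r)=I(r)-Mr^2-\tau r$. For $\tau$ in a small open interval $\Theta$ about the slope of the chord, all maximizers of $f_\tau$ on $J$ lie in a fixed compact subset of the interior of $J$. Let $s(\tau)$ be the least maximizer. It is nonincreasing in $\tau$.

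Maximality gives $D_h(s(\tau))\le2Mh^2$ for small $h$, uniformly in $\tau$. Since $I$ is locally Lipschitz, $D_h(a)\le Ch^2$ whenever $|a-s(\tau)|\le\delta\le h^2$. So, for large $l$, every grid point within $\delta$ of $s(\Theta)$ is counted in \eqref{count}. Therefore the monotone function $\lfloor s(\tau)/\delta\rfloor$ has at most $\delta^{2c-1}$ jumps.

Let $\lambda=\delta^{1-c}$. The set of $\tau$ within $\lambda$ of a jump has measure at most $2\delta^c$, which is summable in $l$. Hence we can fix $\tau\in\Theta$ such that, with $s=s(\tau)$, we have $|s(\tau\pm\lambda)-s|\le\delta$ for all large $l$. Since $s(\tau\mp\lambda)$ maximizes $f_\tau(r)\pm\lambda r$,
\[
f_\tau(s+h)\pm\lambda h\le f_\tau(s(\tau\mp\lambda))+\lambda\delta\le f_\tau(s)+\lambda\delta .
\]
Given a small $h\neq0$, choose $l$ with $2\delta\le|h|<8\delta$. Then $f_\tau(s+h)-f_\tau(s)\le-\lambda\delta\le-(|h|/8)^{2-c}$. Finally $f_\tau'(s)=0$, so
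\[
I(s+h)-I(s)-h\beta(s)=f_\tau(s+h)-f_\tau(s)+Mh^2 .
\]
The lemma follows with $\vartheta=c/2$.
\end{proof}

\end{document}
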